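\documentclass[reqno,11pt]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\renewcommand\AA{\mathbb{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calE{\mathcal{E}}
\newcommand\calI{\mathcal{I}}
\newcommand\calK{\mathcal{K}}
\newcommand\calR{\mathcal{R}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\grg{\mathfrak{g}}
\newcommand\grh{\mathfrak{h}}
\newcommand\grq{\mathfrak{q}}
\newcommand\chg{\check{\mathfrak{g}}}
\newcommand\chn{\check{\mathfrak{n}}}
\newcommand\alp{\alpha}
\newcommand\lam{\lambda}
\newcommand\Lpos{\Lambda^{\operatorname{pos}}}
\newcommand\oZ{\mathring{Z}}
\newcommand\x{\times}
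\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\IC{\operatorname{IC}}
\newcommand\IH{\operatorname{IH}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{R\mathcal{H}om}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\pr{\operatorname{pr}}
\newcommand\ev{\operatorname{ev}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Boundary divisors and Whittaker vectors]
{Boundary divisors of (affine) zastava spaces and Whittaker vectors:
a short proof of Braverman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\grg$ be a simple or an untwisted affine Lie algebra. A theorem of
Braverman identifies the localized equivariant intersection cohomology of
the zastava spaces of $\grg$ with the universal Verma module over the
Langlands dual algebra. The Poincar\'e pairing becomes, up to signs, the
Shapovalov form, and the sum of the unit classes becomes the Whittaker
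vector. We give a short proof which treats the finite and the affine case
together. The Chevalley generators act by the restriction and Gysin maps of
the boundary divisors. Moving points apart shows that their commutators are
scalars, and the quadratic relation in the cohomology of the flag variety
determines these scalars. The proof needs no geometric model of the
enveloping algebra, no reduction to $SL(2)$ and no check of the Serre
relations.
\end{abstract}
\maketitle

%----------------------------------------------------------------------
\section{Introduction}

\subsection{The partition function}
Let $G$ be a simple simply connected complex group, and let $\grg$ be either
$\Lie G$ or its untwisted affinization. The space of based maps of degree
$\theta$ from $\PP^1$ to the flag variety of $\grg$ has a partial
compactification $Z^\theta$, called the \emph{zastava space}. In the finite
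case this is the space of based quasi-maps. In the affine case it is the
Uhlenbeck space $\mathcal U^\theta_{G,B}$ of \cite{bfg}, attached to framed
$G$-bundles on $\PP^2$ with a Borel structure along a line. A torus $\TT$
acts on $Z^\theta$ with a single fixed point, so one can form the series of
equivariant integrals
$$
\calZ=\sum_\theta \grq^\theta\calZ_\theta,\qquad
\calZ_\theta=\int_{Z^\theta}1 .
$$
In the finite case $\calZ$ is essentially the equivariant $J$-function of the
flag variety. In the affine case it is the Borel version of Nekrasov's
partition function.

\subsection{Braverman's theorem and earlier approaches}
The main theorem of \cite{br} says that the direct sum of the localized
equivariant intersection cohomology groups of the spaces $Z^\theta$ is a
Verma module over the Langlands dual algebra $\chg$, and that the unit
classes add up to its Whittaker vector. Thus $\calZ$ is a Whittaker matrix
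coefficient. The full statement is Theorem~\ref{T:main} below.

The proof sketched in \cite{br} starts from the local Ext-algebra of
Feigin, Finkelberg, Kuznetsov and Mirkovi\'c \cite{ffkm}. One constructs a
Hopf structure on this algebra, identifies it with $U(\chn_+)$, and lets it
act on intersection cohomology. One then carries the commutator computations
of \cite[\S4]{ffkm} over to the based equivariant setting, and reduces the
Whittaker property to $SL(2)$. For affine $\grg$ each of these constructions
has to be repeated.

In the finite case Braverman, Finkelberg and Nakajima \cite{bfn} later
obtained an action from the derived Satake equivalence. They note that this
tool is not available in the affine case, and suggest working directly with
the Chevalley generators. For $G=SL(n)$ one can also use correspondences
between Laumon resolutions, as in \cite{fk} and \cite{fgk}.

\subsection{The idea of the proof}
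Adding a defect of colour $i$ at a point of the line gives a finite map
$Z^\theta\x\AA^1\to Z^{\theta+\alp_i}$ onto a divisor. Such a map induces a
canonical restriction map $r_i$ and a canonical Gysin map $g_i$ in
intersection cohomology. We put $f_i=r_i/\hbar$ and $e_i=-g_i$. The
invariance of the pairing and the Whittaker property then hold by
construction, and the issue is to compute $[e_i,f_j]$. Two observations do
this.

1) The sheaves involved are constant in the position of the added point, so
this point can be moved away from all the others. After this, factorization
leaves only coordinate lines in a plane. Hence $[e_i,f_j]$ vanishes for
$i\ne j$, and for $i=j$ it is a scalar in each degree.

2) Let $\xi$ be the vector of Chern classes of the flag variety. Pulling back
the relation $(\xi,\xi)=(a,a)$ by the universal map gives a linear relation
between the classes of the boundary divisors. This relation determines the
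scalars.

The Serre relations and the isomorphism with the Verma module then follow
together from a comparison of dimensions.

\subsection{What is taken from earlier work}
Apart from general sheaf theory, we use the four properties of zastava spaces
listed in Section~\ref{SS:zastava}. All of them predate \cite{br} and are
inputs to the proof given there. Three belong to the basic geometry of these
spaces. The fourth is the dimension of the stalks of the IC sheaf, found in
\cite{ffkm} and \cite{bfg}. We do not reprove it; it is used once, as an
upper bound, at the very end. No result of \cite{br} is used.

The idea of getting Chevalley generators from the maps which add a defect is
due to \cite{ffkm}, and for $SL(2)$ our operators are those of
\cite[\S4]{br}. The existence part of Lemma~\ref{L:restriction} is a special
case of a theorem of Barthel, Brasselet, Fieseler, Gabber and Kaup
\cite{bbfgk} (see also \cite{weber}); we include a proof. Deriving the Toda
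equation from the quadratic relation in the cohomology of the flag variety
goes back to Givental \cite{giv} and Kim \cite{kim}. In the finite case
Proposition~\ref{P:boundary} is a cohomological counterpart of the equation
of the boundary studied in \cite{bf} and \cite{bdf}; we do not need that
equation.

\subsection{Organization of the paper}
Section~\ref{S:ih} defines the restriction and Gysin maps. The theorem is
stated in Section~\ref{S:main} and illustrated for $SL(2)$ in
Section~\ref{S:sl2}. The proof is in Section~\ref{S:proof}.

%----------------------------------------------------------------------
\section{Equivariant intersection cohomology and divisors}\label{S:ih}

\subsection{Conventions}
In this section varieties are complex and irreducible, they carry an action
of a torus $\TT$, and maps are equivariant. Sheaves have complex coefficients
and, unless we say otherwise, lie in the equivariant derived category
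\cite{bl}. Put $\calI_X=\IC_X[-\dim X]$, so that $\calI_X$ is the constant
sheaf on the smooth locus, and put $\IH^*_\TT(X)=H^*_\TT(X,\calI_X)$. The
group $\IH^0_\TT(X)$ is spanned by the unit class $1$. We use three standard
facts.

\begin{itemize}
\item[(S1)] If $F\in{}^pD^{\le0}$ and $F'\in{}^pD^{\ge0}$, then
$\Hom(F,F')=\Hom({}^pH^0F,{}^pH^0F')$. Since $\TT$ is connected, this group
does not change when the equivariance is forgotten.
\item[(S2)] If a perverse sheaf is a shifted pull-back under a smooth
surjection with connected fibres, then so are all its subquotients
\cite[4.2.6.2]{bbd}.
\item[(S3)] If a one-parameter subgroup of $\TT$ contracts $X$ to a point
$o$, then for every equivariant complex $F$ the restriction
$H^*(X,F)\to H^*(F_o)$ is an isomorphism \cite{springer}.
\end{itemize}

Let $\calK$ be the field of fractions of $H^*_\TT(pt)$, and let
$\IH_\calK(X)=\IH^*_\TT(X)\otimes_{H^*_\TT(pt)}\calK$. Suppose that $X^\TT$ is
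a point. By the localization theorem \cite[(6.2)]{gkm}, cohomology with
compact supports gives the same space $\IH_\calK(X)$. So this space carries
the Poincar\'e pairing $\la\cdot,\cdot\ra_X$ with values in $\calK$, and
$\int_X1=\la1,1\ra_X$.

\begin{Lem}\label{L:restriction}
Let $u:Y\to X$ be a finite map, where $\dim Y=n$ and $\dim X=n+1$. Assume
that $u(Y)$ meets the smooth locus of $X$.
\begin{enumerate}
\item We have $u^*\calI_X[n]\in{}^pD^{\le0}$ and
$u^!\calI_X[n+2]\in{}^pD^{\ge0}$.
\item There is a unique morphism $u^*\calI_X\to\calI_Y$ which is the identity
of the constant sheaf on a dense open subset of $Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $k>0$ the support of $\mathcal H^k(\calI_X)$ has dimension at most $n-k$.
Since $u$ is finite, the same bound holds for $\mathcal H^k(u^*\calI_X)$, and
now also for $k=0$. This is the first half of (1). The second half is its
Verdier dual.

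Let $P={}^pH^0(u^*\calI_X[n])$. By (S1), the morphisms in (2) are morphisms
of perverse sheaves $P\to\IC_Y$, and we may ignore the equivariance. A
non-zero morphism to the simple object $\IC_Y$ is surjective, hence
generically non-zero. This proves uniqueness.

For existence we use weights (\cite[\S5]{bbd}, \cite{saito}). The complex
$\calI_X$ is pure of weight $0$, so $P$ has weights $\le n$. The quotient
$P/W_{n-1}P$ is pure, hence semisimple, and it is generically equal to
$\CC[n]$. So it has $\IC_Y$ as a direct summand, and we project to that
summand.
\end{proof}

\subsection{Restriction and Gysin maps}\label{SS:gysin}
By adjunction and Verdier duality, the lemma gives morphisms
$$
r_u:\calI_X\to u_*\calI_Y,\qquad g_u:u_*\calI_Y\to\calI_X[2].
$$
We use the same letters for the induced maps in cohomology. For smooth $X$
and $Y$ these are the usual pull-back and Gysin maps. By the uniqueness in
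the lemma, $r_u$ and $g_u$ are compatible with \'etale localization on $X$
and $Y$, and with multiplying $X$ and $Y$ by a fixed variety. Moreover,
\begin{equation}\label{E:adjoint}
r_u(1)=1,\qquad \la g_u(v),v'\ra_X=\la v,r_u(v')\ra_Y .
\end{equation}
The first equality can be checked on a dense open set. In the second we
assume that $X^\TT$ and $Y^\TT$ are points; it holds because $g_u$ is dual to
$r_u$.

%----------------------------------------------------------------------
\section{The main result}\label{S:main}

\subsection{Verma modules and Whittaker vectors}\label{SS:verma}
We use the same notation in the finite and in the affine case. Let $\grh$ be
the Cartan subalgebra of $\grg$ and $W$ the Weyl group. Let $\alp_i\in\grh$
be the simple coroots and $\check\alp_i\in\grh^*$ the simple roots, $i\in I$.
Put $\Lpos=\sum\ZZ_{\ge0}\alp_i$, and put $|\theta|=\sum\theta_i$ for
$\theta=\sum\theta_i\alp_i$. Fix $\rho\in\grh$ with
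$\la\rho,\check\alp_i\ra=1$ for all $i$. Fix also a non-degenerate
$W$-invariant symmetric form on $\grh$ such that
$(\alp_i,\cdot)=d_i\check\alp_i$ with $d_i>0$.

Let $T\subset G$ be a maximal torus. Put $A=T$ in the finite case, and
$A=T\x\CC^*$ in the affine case, where $\CC^*$ is the loop rotation. In both
cases $\Lie A\subset\grh$. Let $\TT=A\x\CC^*$, and write $(a,\hbar)$ for a
point of $\Lie\TT$. (In the affine case our $a$ is the pair $(a,\varepsilon)$
of \cite{br}.) The functions $a_i=\la a,\check\alp_i\ra$ and $\hbar$ are
coordinates on $\Lie\TT$, and $\calK$ is the field of rational functions in
them. Put
$$
\lam=\frac a\hbar+\rho,\qquad
\chi_\theta=(a,\theta)+\frac\hbar2(\theta,\theta)\in H^2_\TT(pt).
$$
Since $(a,\theta)=\sum d_i\theta_ia_i$, we have $\chi_\theta\ne0$ for
$\theta\ne0$.

We consider the dual algebra $\chg$ over the field $\calK$. It has Cartan
subalgebra $\grh^*$, simple roots $\alp_i$, and Chevalley generators
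$e_i,f_i$ with $[e_i,f_i]=\check\alp_i$. Let $\kappa$ be the anti-involution
which exchanges $e_i$ with $f_i$ and fixes $\grh^*$. Let $M(\lam)$ be the
Verma module with lowest weight $\lam$ and generator $v_\lam$.

The module $M(\lam)$ is irreducible. Indeed, if it has a singular vector of
weight $\lam+\theta$, the Casimir operator \cite[\S2.6]{kac} shows that
$\lam-\rho+\theta$ and $\lam-\rho$ have the same square. This says that
$\chi_\theta=0$, so $\theta=0$.

A \emph{Whittaker vector} is a formal sum $w=\sum_\theta w_\theta$, with
$w_\theta\in M(\lam)$ of weight $\lam+\theta$, such that $w_0=v_\lam$ and
$f_iw=w/\hbar$ for all $i$. By irreducibility there is at most one.

\subsection{Zastava spaces}\label{SS:zastava}
Let $\calB$ be the flag variety of $\grg$; in the affine case this means
Kashiwara's flag scheme. Its $A$-fixed points are indexed by $W$. Let
$\oZ^\theta$ be the space of maps $\PP^1\to\calB$ of degree $\theta$ which
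send $\infty$ to the fixed point $e$. The torus $A$ acts on the target, and
the last factor of $\TT$ acts on the source. We choose signs so that $\PP^1$
has tangent weight $\hbar$ at $0$, and the line in $\calB$ through $e$ and
$s_i$ has tangent weight $a_i$ at $e$. This matches the formulas of
\cite[\S4]{br}.

We give $Z^\theta$ the reduced structure, and let it be empty for
$\theta\notin\Lpos$. Let $\AA^\theta$ be the space of coloured divisors
$\sum\beta_k\cdot x_k$, where $x_k\in\AA^1$, $\beta_k\in\Lpos$ and
$\sum\beta_k=\theta$. For the first three properties below see \cite{fm},
\cite{ffkm} in the finite case, and \cite{bfg} (especially \S\S2, 9, 10) in
the affine case.

\begin{itemize}
\item[(Z1)] \emph{Contraction.} $Z^\theta$ is an irreducible $\TT$-variety of
dimension $2|\theta|$, and $\oZ^\theta$ is a smooth dense open subset of it.
A one-parameter subgroup of $\TT$ contracts $Z^\theta$ to a point $o$.

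\item[(Z2)] \emph{Defects.} $Z^\theta$ is stratified by the sets
$$
\oZ^{\theta-\beta-b\delta}\x\AA^\beta\x
\operatorname{Sym}^b(\AA^2\setminus\AA^1).
$$
In the finite case only $b=0$ occurs. In the affine case $b\ge0$, and
$\delta$ is the least positive imaginary coroot, so $|\delta|\ge2$. Adding
$\alp_i\cdot x$ to the middle component is a finite equivariant morphism
$$
\iota_i:Z^\theta\x\AA^1\to Z^{\theta+\alp_i},\qquad
(\phi,x)\mapsto\phi+\alp_ix .
$$

\item[(Z3)] \emph{Factorization.} There are equivariant maps
$\pi:Z^\theta\to\AA^\theta$ with $\pi(\phi+\alp_ix)=\pi(\phi)+\alp_ix$. Points
$\phi\in Z^\theta$ and $\psi\in Z^{\theta'}$ for which $\pi(\phi)$ and
$\pi(\psi)$ are disjoint can be glued to a point $\phi*\psi$. Gluing is
equivariant, commutative and associative, and it gives an isomorphism
$$
(Z^\theta\x Z^{\theta'})_{\rm disj}\simeq
Z^{\theta+\theta'}\x_{\AA^{\theta+\theta'}}
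(\AA^\theta\x\AA^{\theta'})_{\rm disj}.
$$
In particular, gluing is \'etale. The space $Z^{\alp_i}$ is the plane of
quasi-maps $z\mapsto\eta/(z-x)$ to the line through $e$ and $s_i$. In the
coordinates $(x,\eta)$ we have $\pi(x,\eta)=\alp_ix$ and
$\phi*(x,0)=\phi+\alp_ix$.

\item[(Z4)] \emph{Stalks} (\cite[\S3]{ffkm}, \cite[\S16]{bfg}). The total
dimension of the stalk of $\IC_{Z^\theta}$ at $o$ is
$\dim U(\chn_+)_\theta$, where $\chn_+\subset\chg$ is generated by the $e_i$.
\end{itemize}

\subsection{The boundary}\label{SS:boundary}
Consider the open subset of $Z^\theta$ where $\pi(\phi)$ consists of
$|\theta|$ distinct points. By (Z3) it has \'etale coordinates
$(x_k,\eta_k)$, $1\le k\le|\theta|$, each index $k$ having a colour in $I$. In
these coordinates $\iota_i:Z^{\theta-\alp_i}\x\AA^1\to Z^\theta$ is the map
from the disjoint union of the hyperplanes $\eta_k=0$ with $k$ of colour $i$.
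So for $\theta_i>0$ the map $\iota_i$ is birational onto a prime divisor
$D_i$, and $D_i$ meets the smooth locus of $Z^\theta$. In particular,
Lemma~\ref{L:restriction} applies to $\iota_i$.

The complement of $\oZ^\theta\cup\bigcup_iD_i$ consists of the strata with
$\beta=0$ and $b>0$, which have codimension $2b(|\delta|-1)\ge2$. Hence the
$D_i$ are the only prime divisors outside $\oZ^\theta$, and the singular
locus of $Z^\theta$ has codimension at least $2$.

\subsection{The operators}
Put
$$
\IH^\theta=\IH_\calK(Z^\theta),\qquad
\IH=\bigoplus_{\theta\in\Lpos}\IH^\theta,\qquad
\la\cdot,\cdot\ra=\bigoplus_\theta(-1)^{|\theta|}\la\cdot,\cdot\ra_{Z^\theta}.
$$
Let $1^\theta\in\IH^\theta$ be the unit class, and let $1^\theta=0$ for
$\theta\notin\Lpos$. We identify $\IH_\calK(Z^\theta\x\AA^1)$ with
$\IH^\theta$ by pull-back. Then the restriction and Gysin maps of $\iota_i$
become operators
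$$
r_i:\IH^{\theta+\alp_i}\to\IH^\theta,\qquad
g_i:\IH^\theta\to\IH^{\theta+\alp_i}.
$$

\begin{Thm}\label{T:main}
In both the finite and the affine case, there is an action of $\chg$ on $\IH$
in which
$$
e_i=-g_i,\qquad f_i=\frac1\hbar\,r_i,
$$
and which has the following properties.
\begin{enumerate}
\item $\IH^\theta$ is the weight space of weight $\frac a\hbar+\rho+\theta$.
\item $\la yv,v'\ra=\la v,\kappa(y)v'\ra$ for all $y\in\chg$ and
$v,v'\in\IH$.
\item There is an isomorphism of $\chg$-modules
$\IH\simeq M(\frac a\hbar+\rho)$ which takes $1^0$ to $v_\lam$.
\item This isomorphism takes $\sum_\theta1^\theta$ to the Whittaker vector.
\end{enumerate}
\end{Thm}

Since $\la1^0,1^0\ra=1$, the pairing is identified with the Shapovalov form.
So we get the formula of \cite{br} for the partition function.

\begin{Cor}
$\calZ=\sum_\theta(-1)^{|\theta|}\grq^\theta\la w_\theta,w_\theta\ra$, where
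$w$ is the Whittaker vector of $M(\frac a\hbar+\rho)$.
\end{Cor}

%----------------------------------------------------------------------
\section{Example: $G=SL(2)$}\label{S:sl2}

This section is not used in the proof. Let $\grg=\mathfrak{sl}_2$, and write
$a$ for the only $a_i$. Then $Z^d\simeq\AA^{2d}$ is the space of pairs of
polynomials $(Q,R)$ with $Q$ monic of degree $d$ and $\deg R<d$. So $\IH^d$ is
spanned by $1^d$. The map $\iota$ multiplies $Q$ and $R$ by $z-x$. Its image
in $Z^d$ is the zero set of the resultant, which has class
$d(a+d\hbar)=\chi_d$. Therefore
$$
r(1^d)=1^{d-1},\qquad g(1^{d-1})=\chi_d\,1^d,
$$
and $[e,f]$ acts on $\IH^d$ by
$$
\frac{\chi_{d+1}-\chi_d}{\hbar}=\frac a\hbar+1+2d .
$$
In general, too, the eigenvalue of $[e_i,f_i]$ will appear as a difference of
two values of $\chi/\hbar$.

%----------------------------------------------------------------------
\section{Proof of Theorem \ref{T:main}}\label{S:proof}

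\subsection{Plan of the proof}
In Step 1 we show that the commutators are scalars. In Step 2 we find the
relation between the boundary divisors. Step 3 is algebraic: we compute the
scalars and identify the module.

\subsection{Step 1}
Here we use (Z1)--(Z3).

\begin{Prop}\label{P:scalar}
There are elements $c_i(\theta)\in H^2_\TT(pt)$ such that
$$
r_jg_i-g_ir_j=\delta_{ij}\,c_i(\theta)\quad\text{on }\IH^\theta .
$$
\end{Prop}

\begin{proof}
Consider the commutative square of finite maps
$$
\begin{CD}
Y=Z^{\theta-\alp_j}\x\AA^1\x\AA^1 @>{q}>>
X'=Z^{\theta+\alp_i-\alp_j}\x\AA^1\\
@V{p}VV @VV{\iota_j}V\\
X=Z^\theta\x\AA^1 @>{\iota_i}>> Z=Z^{\theta+\alp_i}
\end{CD}
$$
where $p(\psi,x,y)=(\psi+\alp_jy,x)$ and $q(\psi,x,y)=(\psi+\alp_ix,y)$. The
spaces in the top row may be empty. Passing through $Z$ or through $Y$ gives
two morphisms $\iota_{i*}\calI_X\to\iota_{j*}\calI_{X'}[2]$, namely
$$
\Phi=r_{\iota_j}\circ g_{\iota_i},\qquad
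\Psi=\iota_{j*}(g_q)\circ\iota_{i*}(r_p).
$$
Since $p=\iota_j\x\id$ and $q=\iota_i\x\id$, they induce $r_jg_i$ and
$g_ir_j$ on $\IH^\theta$.

Let $C=X\x_ZX'$, with projections $\pr_1$ and $\pr_2$. By adjunction and
proper base change,
$$
\Hom(\iota_{i*}\calI_X,\iota_{j*}\calI_{X'}[2])=H^2_\TT(C,\calR),\qquad
\calR=\RHom(\pr_1^*\calI_X,\pr_2^!\calI_{X'}).
$$
So we can regard $\Phi$ and $\Psi$ as classes on $C$. By
Section~\ref{SS:gysin}, these classes are compatible with \'etale maps of
squares.

A point of $C$ is a solution of $\phi+\alp_ix=\phi'+\alp_jy$. If
$(i,x)\ne(j,y)$, then (Z2) shows that $\phi=\psi+\alp_jy$ and
$\phi'=\psi+\alp_ix$ for a unique $\psi$. Otherwise $\phi=\phi'$. Hence the
finite map $Y\to C$ identifies
$$
Y^\circ=\{(\psi,x,y)\in Y:\ (i,x)\ne(j,y)\}
$$
homeomorphically with an open subset of $C$. The complement of this subset is
empty if $i\ne j$, and it is the diagonal $\Delta\simeq X$ if $i=j$.

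\smallskip
(a) \emph{$\Phi=\Psi$ on the open set $N\subset Y^\circ$ where $x$, $y$ and
$\pi(\psi)$ are pairwise disjoint.}
By (Z3) we have \'etale maps
\begin{align*}
N\x\AA^2&\to Z,&(\psi,x,y,\eta,\eta')&\mapsto\psi*(x,\eta)*(y,\eta'),\\
N\x\AA^1&\to X,&(\psi,x,y,\eta')&\mapsto(\psi*(y,\eta'),x),\\
N\x\AA^1&\to X',&(\psi,x,y,\eta)&\mapsto(\psi*(x,\eta),y).
\end{align*}
In these charts our square is the product of $N$ with the square formed by
the plane, its two coordinate axes and the origin. The axes are transversal.
So pushing forward from one axis and restricting to the other is the same as
restricting to the origin and pushing forward.

\smallskip
(b) \emph{$\Phi=\Psi$ on $Y^\circ$.}
Let $n=\dim Y$. By Lemma~\ref{L:restriction}(1) and (S1), the restriction of
$\Phi-\Psi$ to $Y^\circ$ is the same thing as a morphism of perverse sheaves
$$
{}^pH^0(p^*\calI_X[n])|_{Y^\circ}\longrightarrow
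{}^pH^0(q^!\calI_{X'}[n+2])|_{Y^\circ}.
$$
Let $S$ be the support of its image. The source is a shifted pull-back under
the projection $(\psi,x,y)\mapsto(\psi,y)$. The target is a shifted pull-back
under the projection $(\psi,x,y)\mapsto(\psi,x)$. On $Y^\circ$ both
projections are smooth and surjective, and their fibres are lines or
punctured lines. By (S2), $S$ is a union of fibres of each of them. Starting
from any point of $S$, we could therefore move first $x$ and then $y$ to
general position without leaving $S$, and so reach $N$. But
$S\cap N=\emptyset$ by (a). Hence $S$ is empty.

This proves the proposition for $i\ne j$.

\smallskip
(c) \emph{The case $i=j$.}
By (b), the class $\Phi-\Psi$ comes from cohomology with supports in
$\Delta$. The $!$-restriction of $\calR$ to $\Delta$ is
$\calE=\RHom(\calI_X,\calI_X)$. Thus $\Phi-\Psi=\iota_{i*}(c)$ for some
$$
c\in H^2_\TT(X,\calE)=\Hom(\calI_X,\calI_X[2]).
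$$
We have to show that $c\in H^2_\TT(pt)\cdot\id$. Since $\IC_X$ is a simple
perverse sheaf, $H^k(X,\calE)$ vanishes for $k<0$ and is $\CC\cdot\id$ for
$k=0$. As $H^1_\TT(pt)=0$, the Leray spectral sequence gives an exact
sequence
$$
H^2_\TT(pt)\to H^2_\TT(X,\calE)\to H^2(X,\calE).
$$
So it suffices to show that the non-equivariant class
$\bar c\in H^2(X,\calE)$ is zero.

Let $N'\subset X$ be the open set of pairs $(\phi,x)$ with $x$ outside
$\pi(\phi)$. In the \'etale chart $N'\x\AA^1\to Z$,
$(\phi,x,\eta)\mapsto\phi*(x,\eta)$, the map $\iota_i|_{N'}$ is the zero
section. Hence $N'\subset\Delta$ is open in $C$. It does not meet the image of
$Y$, so $\Psi$ vanishes on it. Therefore $c|_{N'}=\Phi|_{N'}$, which is
multiplication by the self-intersection class of the origin in $\AA^1$.
Non-equivariantly this class is zero, so $\bar c|_{N'}=0$.

The complex $\calE$ is the pull-back of an equivariant complex on $Z^\theta$.
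By (Z1) and (S3), $H^2(X,\calE)$ maps isomorphically to the second cohomology
of the stalk of $\calE$ at $(o,x)$, for \emph{every} $x\in\AA^1$. Since
$\pi(o)=\theta\cdot0$ by equivariance, the point $(o,1)$ lies in $N'$. Hence
$\bar c=0$.
\end{proof}

\subsection{Step 2}
This is the step in which the Cartan matrix enters.

\begin{Prop}\label{P:boundary}
For every $\theta\in\Lpos$ we have
$$
\sum_{i\in I}d_i\,g_i(1^{\theta-\alp_i})=\chi_\theta\,1^\theta .
$$
\end{Prop}

\begin{proof}
The equivariant Chern classes of the homogeneous line bundles on $\calB$ form
a class $\xi\in H^2_A(\calB)\otimes\grh$, whose restriction to the fixed point
$s\in W$ is $s^{-1}a$. The degree of a curve in $\calB$ is the integral of
$\xi$ over it. (To check the sign, note that the integral over the line
through $e$ and $s_i$ is $(a-s_ia)/a_i=\alp_i$.) We have
\begin{equation}\label{E:quadratic}
(\xi,\xi)=(a,a)\quad\text{in }H^4_A(\calB).
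\end{equation}
Indeed, this holds at each fixed point because the form is $W$-invariant, and
restriction to the fixed points is injective.\footnote{The usual argument
applies in both cases. The Schubert cells are affine spaces of finite
codimension with one fixed point each. Their normal Euler classes are
products of real roots, hence non-zero, so the Gysin sequences break into
short exact sequences. In the affine case one may run this argument on the
quotient of $\calB$ by the pro-unipotent group whose orbits are the cells.
This quotient is a smooth algebraic stack, and $\xi$ descends to it.}

Let $\ev:\oZ^\theta\x\PP^1\to\calB$ be the universal map, and let $\sigma$ be
the class of $\oZ^\theta\x\{0\}$. The $\TT$-equivariant cohomology of
$\oZ^\theta\x\PP^1$ is free over that of $\oZ^\theta$, with basis $1,\sigma$.
We have $\sigma^2=\hbar\sigma$, and $\sigma$ vanishes on
$\oZ^\theta\x\{\infty\}$. Our maps send $\infty$ to $e$ and have degree
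$\theta$, so
$$
\ev^*\xi=a+\theta\sigma .
$$
Substituting this in \eqref{E:quadratic} gives $2\chi_\theta\sigma=0$. Hence
$\chi_\theta=0$ in $H^2_\TT(\oZ^\theta)$.

Let $U$ be the smooth locus of $Z^\theta$. By Section~\ref{SS:boundary}, the
kernel of $H^2_\TT(U)\to H^2_\TT(\oZ^\theta)$ is spanned by the classes
$[D_i]$ with $\theta_i>0$. So
$$
\chi_\theta=\sum_i m_i[D_i]\quad\text{in }H^2_\TT(U),\qquad m_i\in\CC .
$$
Restrict this equality, $A$-equivariantly, to a point where the $x_k$ are
distinct and all the $\eta_k$ vanish. Such a point lies in $U$ and is fixed by
$A$. Near it $D_i$ consists of $\theta_i$ hyperplanes of normal weight $a_i$.
We get $\sum d_i\theta_ia_i=\sum m_i\theta_ia_i$, and so $m_i=d_i$.

Since $\iota_i$ is birational onto $D_i$, the class $g_i(1^{\theta-\alp_i})$
restricts to $[D_i]$ on $U$. Thus the required identity holds on $U$. The
complement of $U$ has codimension at least $2$. By the cosupport condition,
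the $!$-restriction of $\calI_{Z^\theta}$ to this complement lies in degrees
$\ge3$. Hence $\IH^2_\TT(Z^\theta)\to H^2_\TT(U)$ is injective, and the
identity holds on $Z^\theta$.
\end{proof}

\subsection{Step 3}
By \eqref{E:adjoint} we have
\begin{equation}\label{E:whittaker}
r_i(1^\theta)=1^{\theta-\alp_i}.
\end{equation}
In particular $1^\theta\ne0$ for $\theta\in\Lpos$, since a product of
operators $r_i$ takes it to $1^0$. Apply $r_i$ to the identity of
Proposition~\ref{P:boundary} in degree $\theta+\alp_i$. Using
Proposition~\ref{P:scalar}, and then Proposition~\ref{P:boundary} in degree
$\theta$, we get
\begin{align*}
\chi_{\theta+\alp_i}1^\theta
&=\sum_jd_j\,r_ig_j(1^{\theta+\alp_i-\alp_j})\\
&=\sum_jd_j\,g_j(1^{\theta-\alp_j})+d_ic_i(\theta)1^\theta
=\bigl(\chi_\theta+d_ic_i(\theta)\bigr)1^\theta .
\end{align*}
Therefore
$$
c_i(\theta)=\frac{\chi_{\theta+\alp_i}-\chi_\theta}{d_i}
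=a_i+\hbar+\hbar\la\theta,\check\alp_i\ra
=\hbar\la\lam+\theta,\check\alp_i\ra .
$$

Put $e_i=-g_i$ and $f_i=r_i/\hbar$, and let $h\in\grh^*$ act on $\IH^\theta$
by $\la\lam+\theta,h\ra$. We have obtained the relations
\begin{gather*}
[e_i,f_j]=\delta_{ij}\check\alp_i,\qquad [h,h']=0,\\
[h,e_i]=\la\alp_i,h\ra e_i,\qquad [h,f_i]=-\la\alp_i,h\ra f_i .
\end{gather*}
So $\IH$ is a module over the Lie algebra $\widetilde\grg$ defined by these
relations alone. This algebra has a triangular decomposition, and $\chg$ is a
quotient of it \cite[\S\S1.2, 1.3]{kac}.

Let $V\subset\IH$ be the submodule generated by $1^0$. It is a non-zero
quotient of the Verma module over $\widetilde\grg$ with lowest weight $\lam$.
That module has a unique irreducible quotient, which is $M(\lam)$ because
$M(\lam)$ is irreducible (Section~\ref{SS:verma}). So there is a surjection
$V\to M(\lam)$ taking $1^0$ to $v_\lam$. For every $\theta$ we now have
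$$
\dim M(\lam)_{\lam+\theta}\le\dim V_{\lam+\theta}\le\dim_\calK\IH^\theta
\le\dim_\CC\IH^*(Z^\theta)=\dim M(\lam)_{\lam+\theta}.
$$
Here the third inequality comes from the Leray spectral sequence, and the
last equality from (S3) and (Z4). Hence $\IH=V\simeq M(\lam)$. In particular,
the action of $\widetilde\grg$ on $\IH$ factors through $\chg$. This proves
the existence of the action, together with (1) and (3).

Assertion (4) is \eqref{E:whittaker}. For (2), note that
$\int_{\AA^1}1=1/\hbar$, so the Poincar\'e pairing of $Z^\theta\x\AA^1$ is
$1/\hbar$ times that of $Z^\theta$. Thus \eqref{E:adjoint} gives
\begin{equation}\label{E:pairing}
\la g_iv,v'\ra_{Z^{\theta+\alp_i}}=\frac1\hbar\la v,r_iv'\ra_{Z^\theta}.
\end{equation}
After inserting the signs $(-1)^{|\theta|}$, this reads
$\la e_iv,v'\ra=\la v,f_iv'\ra$. The pairing is graded symmetric and the
operators have even degree, so also $\la f_iv,v'\ra=\la v,e_iv'\ra$. The
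elements of $\grh^*$ are self-adjoint because the spaces $\IH^\theta$ are
mutually orthogonal. So (2) holds on generators, and Theorem~\ref{T:main} is
proved. \qed

\subsection{The quadratic Toda equation}
Pairing the identity of Proposition~\ref{P:boundary} with $1^\theta$ and using
\eqref{E:pairing}, we get
$$
\hbar\,\chi_\theta\,\calZ_\theta=\sum_{i\in I}d_i\,\calZ_{\theta-\alp_i}.
$$
This is the quadratic Toda equation (non-stationary in the affine case),
written for the coefficients of $\calZ$. It determines $\calZ$ from
$\calZ_0=1$, and its derivation uses neither Step 1 nor (Z4).

%----------------------------------------------------------------------
\end{document}
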